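# A short elementary proof of the Allen–Brightwell–Skokan theorems on graphs of small bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Brightwell and Skokan proved that an $n$-vertex graph $G$ of bounded degree and sublinear bandwidth satisfies $R(G,G)\le(2\chi(G)+4)n$ and, if connected, is $H$-good for every fixed graph $H$. We deduce both theorems from one elementary partition lemma. The proofs are self-contained and use neither the Regularity Lemma nor the Blow-up Lemma. They also improve $2\chi(G)+4$ to $2\chi(G)+o(1)$, and give goodness with polynomial dependence on the maximum degree.

## 1. Introduction

The Ramsey number $R(G,H)$ is the least $N$ such that every red–blue colouring of the edges of $K_N$ contains a red $G$ or a blue $H$. An $n$-vertex graph has *bandwidth at most $b$* if its vertices can be labelled $1,\dots,n$ so that $|u-v|\le b$ for every edge $uv$. Let $\sigma(H)$ be the least size of a colour class in a proper $\chi(H)$-colouring of $H$. A connected $n$-vertex graph $G$ is *$H$-good* if
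$$R(G,H)=(\chi(H)-1)(n-1)+\sigma(H).$$

### Known results

The two main theorems of Allen, Brightwell and Skokan [1] are the following.

**(A)** For every $\Delta$ there are $\beta>0$ and $n_0$ such that every graph $G$ with $n\ge n_0$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$ satisfies $R(G,G)\le(2\chi(G)+4)n$.

**(B)** For every $\Delta$ and $H$ there are $\beta>0$ and $n_0$ such that every connected graph with $n\ge n_0$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$ is $H$-good.

They also showed that (B) needs no degree bound if the bandwidth is at most $c(H)\log n/\log\log n$.

The proofs in [1] have three stages. A Ramsey or stability theorem is first proved for powers of paths. It is then adapted to almost complete host graphs. Finally it is transferred to $G$ using the Regularity Lemma, the Blow-up Lemma [9] and a homomorphism lemma of Böttcher, Schacht and Taraz [2].

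Lee [11] recast the proof of (A) as a transference principle. That proof also needs regularity, a blow-up lemma and a bound for powers of paths. Pokrovskiy [15] sharpened one ingredient of [1] by determining $R(P_n,P_n^k)$. For bipartite $G$, Lee [11] obtained $R(G,G)\le(4+\xi)n$ with $\beta$ only exponentially small in $\Delta$, and asymptotically sharp bounds appear in [13]. Versions of (A) for other sparse graphs are in [3, 12]. Goodness is also known for degenerate graphs with small separators versus cliques [14], and for hypercubes [7]. Without a bandwidth condition, Draganić and Sudakov [6] recently proved $R(G,G)\le2^{16\Delta}n$. I know of no earlier proof of (A) or (B) in full generality that avoids regularity.

### What is new

We prove the following two theorems from first principles.

**Theorem 1.** *For all $\Delta\ge1$ and $\xi>0$ there is $\beta>0$ such that every graph $G$ with $n\ge1/\beta$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$ satisfies $R(G,G)\le(2\chi(G)+\xi)n$.*

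**Theorem 2.** *For every graph $H$ there is $C$ such that, for all integers $\Delta\ge2$ and $b\ge1$, every connected graph $G$ with $n\ge\Delta^Cb$ vertices, maximum degree at most $\Delta$ and bandwidth at most $b$ is $H$-good.*

Theorem 1 contains (A). Theorem 2 contains (B), with $\beta=\Delta^{-C}$. Since bandwidth $b$ forces maximum degree at most $2b$, Theorem 2 also gives goodness with no degree bound whenever $b\le\frac12n^{1/(C+1)}$. For fixed $H$, this replaces $\log n/\log\log n$ by a power of $n$. We do not track how $C$ depends on $H$.

The simplification comes from working directly in the coloured graph. We almost cover it by linear-size clusters, each dense throughout in one colour. For two red clusters there is an immediate dichotomy. Either blue is dense throughout the pair, so that we can embed greedily across it in blue, or the pair contains an almost entirely red subpair, through which a red embedding can cross from one cluster to the other. Thus every pair is useful. There are no irregular pairs to handle, no powers of paths to find and no colour classes to balance.

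Several ingredients are borrowed, though all are proved below. Lemma 3 adapts the greedy embedding of [5, 8]. Lemma 5(i) is the Erdős–Szekeres neighbourhood argument, as used in [7], and Lemma 5(ii) is a version of an argument of Graham, Rödl and Ruciński [8]. The outline of tiling by red sets and joining them appears in [1, 7], and keeping the majority colour is from [1]. Section 4 uses the counting method of Kővári, Sós and Turán [10] and, as in [1], the switching method of Sauer and Spencer [16].

## 2. Three lemmas

Fix a red–blue colouring of a complete graph. For convenience, also colour each pair $(x,x)$ red. For nonempty, possibly overlapping vertex sets $X,Y$, the *density* of a colour in $(X,Y)$ is the proportion of pairs in $X\times Y$ that have this colour.

A pair $(A,B)$ is *$(\rho,d)$-dense* in a colour if that colour has density at least $d$ in $(X,Y)$ whenever $X\subseteq A$, $Y\subseteq B$, $|X|\ge\rho|A|$ and $|Y|\ge\rho|B|$. For a single set $A$, both notions refer to the pair $(A,A)$. Three facts follow directly from the definition.

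- **(D1)** If $(A,B)$ is $(\rho,d)$-dense and $Y\subseteq B$ has $|Y|\ge\rho|B|$, then fewer than $\rho|A|$ vertices of $A$ have fewer than $d|Y|$ neighbours in $Y$ in that colour.
- **(D2)** If $(A,B)$ is $(\alpha\rho,d)$-dense, and $X\subseteq A$, $Y\subseteq B$ have $|X|\ge\alpha|A|$, $|Y|\ge\alpha|B|$, then $(X,Y)$ is $(\rho,d)$-dense.
- **(D3)** If one colour has density at most $(1-d)\rho^2$ in $(A,B)$, then $(A,B)$ is $(\rho,d)$-dense in the other colour.

In Lemmas 3 and 4, $\Delta,b\ge1$ are integers, and $G$ is a graph on $\{1,\dots,n\}$ with maximum degree at most $\Delta$ and with $|u-v|\le b$ for every edge $uv$. Neither lemma uses the colour of the pairs $(x,x)$, so both also hold with the colours exchanged.

**Lemma 3 (embedding).** *Let $0<\gamma,d<1$ and $\rho=\gamma d^\Delta/(\Delta+1)$. Let $T_1,\dots,T_n$ be vertex sets, not necessarily distinct or disjoint, such that*

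*(a) $(T_u,T_v)$ is $(\rho,d)$-dense in red for every edge $uv$ of $G$;*

*(b) $|T_v|\ge b/\rho$ for every $v$;*

*(c) for every $v$, at most $(1-\gamma)|T_v|$ indices $u<v$ have $T_u\cap T_v\ne\emptyset$.*

*Then there is a red copy of $G$ in which each $v$ is mapped into $T_v$.*

*Proof.* We choose the image $\varphi(u)$ at step $u$, for $u=1,\dots,n$. Just before step $\max(1,v-b)$, let $C_v$ be the set of unused vertices of $T_v$. No neighbour of $v$ has yet been embedded, and $|C_v|\ge\gamma|T_v|$ by (c). Afterwards we change $C_v$ only when a neighbour $u<v$ is embedded, by intersecting it with the red neighbourhood of $\varphi(u)$. We will keep at least a proportion $d$ of $C_v$ each time, so that always
$$|C_v|\ge\gamma d^\Delta|T_v|=(\Delta+1)\rho|T_v|.$$

Consider step $u$. At most $b\le\rho|T_u|$ vertices of $C_u$ have been used. For each of the at most $\Delta$ neighbours $v>u$, (D1) shows that fewer than $\rho|T_u|$ vertices of $T_u$ have fewer than $d|C_v|$ red neighbours in $C_v$. So some vertex of $C_u$ is a valid choice for $\varphi(u)$. ∎

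The next lemma is the core of both proofs.

**Lemma 4 (partition).** *Let $0<\alpha\le\gamma\le1/12$ and $0<d<1$, and put*
$$\rho=\frac{\gamma d^\Delta}{\Delta+1},\qquad \delta=\frac{(1-d)\rho^2}{4}.\tag{1}$$
*Let $W$ be the disjoint union of $q$ sets, called clusters, each $(\alpha\rho,d)$-dense in red and of size at least $4qb/(\alpha\rho)$. Suppose there is no red $G$. Then $W$ has a partition into parts of size at most $(1+4\gamma)n$ such that any two disjoint nonempty unions of parts form a $(2\alpha,\delta)$-dense pair in blue.*

*Proof.* Join two clusters if they do not form an $(\alpha,4\delta)$-dense pair in blue. For each component of the resulting graph, take the union of its clusters as a part.

Let $U,U'$ be disjoint unions of parts, and let $X\subseteq U$, $Y\subseteq U'$ have $|X|\ge2\alpha|U|$, $|Y|\ge2\alpha|U'|$. Delete $X\cap A$ from $X$ for each cluster $A$ with $|X\cap A|<\alpha|A|$, and do the same for $Y$. At least half of each set remains, and the blue density between the remainders is at least $4\delta$. So $(X,Y)$ has blue density at least $\delta$, as required.

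Now suppose some part has more than $(1+4\gamma)n$ vertices. We find a red $G$. Traversing a spanning tree of its component gives a walk $A_1,\dots,A_\ell$, with $\ell\le2q$, that visits all its clusters. For $i<\ell$ there are sets $X_i\subseteq A_i$ and $Y_{i+1}\subseteq A_{i+1}$, of relative size at least $\alpha$, with blue density less than $4\delta$ between them. By averaging we may take $|X_i|=\lceil\alpha|A_i|\rceil$ and $|Y_{i+1}|=\lceil\alpha|A_{i+1}|\rceil$. By (D3), $(X_i,Y_{i+1})$ is $(\rho,d)$-dense in red. Choose $Y_1\subseteq A_1$ and $X_\ell\subseteq A_\ell$ arbitrarily, of the corresponding sizes. Call the sets $X_i,Y_i$ *gates*.

Form a list of sets by writing, for $i=1,\dots,\ell$ in turn:

1. $b$ copies of $Y_i$;
2. if this is the walk's last visit to $A_i$, then $\lceil(1-3\gamma)|A_i|\rceil$ copies of $A_i\setminus X_i$;
3. $b$ copies of $X_i$.

The list has at least $(1-3\gamma)(1+4\gamma)n\ge n$ entries. Let $T_1,\dots,T_n$ be the first $n$. We check the hypotheses of Lemma 3.

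Each entry lies in a cluster $A$ and has size at least $\alpha|A|\ge b/\rho$, which gives (b). Two entries at most $b$ apart either lie in the same cluster, where (D2) applies, or are $X_i$ and $Y_{i+1}$ for some $i$. This gives (a).

For (c), let $T_v$ lie in the cluster $A$. There are at most $4qb\le\alpha\rho|A|$ gate entries in all. If $T_v$ is a gate entry, then by the last-visit rule every earlier entry meeting it is a gate entry. So there are at most $\rho|T_v|\le(1-\gamma)|T_v|$ such entries. Otherwise $|T_v|\ge(1-\alpha)|A|-1\ge(1-\alpha-\alpha\rho)|A|$, and the number of earlier entries meeting $T_v$ is at most
$$(1-3\gamma+\alpha\rho)|A|\le(1-\alpha-\alpha\rho-\gamma)|A|\le(1-\gamma)|T_v|.$$
Lemma 3 now gives a red $G$, a contradiction. ∎

**Lemma 5 (finding clusters).** *Let $0<\varepsilon,\eta<1$ and $t=\lceil1/\varepsilon\rceil$, and let $U$ be a nonempty vertex set.*

*(i) If $U$ contains no blue $K_h$, then some $A\subseteq U$ with $|A|\ge\varepsilon^h|U|$ has blue density at most $\varepsilon$.*

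*(ii) Some $A\subseteq U$ with $|A|\ge(\eta/4)^t|U|$ either is $(\eta,\varepsilon)$-dense in blue or has blue density at most $3\varepsilon$.*

*Proof.* (i) Start with $U$. While the current set has blue density more than $\varepsilon$, choose a vertex in it that is blue to more than a proportion $\varepsilon$ of it, and pass to these blue neighbours. The chosen vertices form a blue clique, so this stops in fewer than $h$ steps.

(ii) Let $s=\lfloor(\eta/4)^t|U|\rfloor$. If $s=0$, take a single vertex. Otherwise, suppose that no set of the required size is $(\eta,\varepsilon)$-dense in blue, and put $U_0=U$.

For $i=1,\dots,t$, given $U_{i-1}$ of size at least $(\eta/4)^{i-1}|U|$, take $X,Y\subseteq U_{i-1}$ of size at least $\eta|U_{i-1}|$ with blue density less than $\varepsilon$. By averaging, $(X,Y_i)$ has blue density less than $\varepsilon$ for some $s$-set $Y_i\subseteq Y$. Let $U_i$ consist of the vertices of $X\setminus Y_i$ with at most $2\varepsilon s$ blue neighbours in $Y_i$. Then $|U_i|\ge|X|/2-s\ge\eta|U_{i-1}|/4$, so we can continue.

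For $i<j$ we have $Y_j\subseteq U_i$. Hence $Y_1,\dots,Y_t$ are disjoint, with blue density at most $2\varepsilon$ between any two. Their union has $ts\ge s+1$ vertices and blue density at most $2\varepsilon+1/t\le3\varepsilon$. ∎

## 3. Proof of Theorem 1

We may assume $\xi\le1$. Write $\chi=\chi(G)\le\Delta+1$ and $\gamma=\xi/(20(\Delta+1))$. For $0<d<1$, define $\rho(d)$ and $\delta(d)$ by (1), and put
$$\alpha(d)=\tfrac12\rho(\delta(d)),\qquad \eta(d)=\alpha(d)\rho(d).$$
Let $\varepsilon=\eta(1/2)^2/6$. Take $\beta$ sufficiently small in terms of $\Delta$ and $\xi$, and let $b=\lfloor\beta n\rfloor\ge1$. Suppose that a colouring of $K_N$, where $N=\lfloor(2\chi+\xi)n\rfloor$, has no monochromatic $G$.

By Lemma 5(ii) and (D3), there is $c=c(\Delta,\xi)>0$ such that every nonempty set $U$ has a subset of size at least $c|U|$ that is either $(\eta(\varepsilon),\varepsilon)$-dense in blue or $(\eta(1/2),1/2)$-dense in red. Remove such clusters until fewer than $\gamma n$ vertices remain. Each cluster has at least $c\gamma n$ vertices, so there are at most $(2\Delta+3)/(c\gamma)$ of them. The clusters of one of the two kinds cover a set $W$ with
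$$|W|\ge(N-\gamma n)/2\ge\chi(1+9\gamma)n.$$
After exchanging the colours if necessary, these clusters are all $(\eta(d),d)$-dense in red for one $d\in\{\varepsilon,1/2\}$. As $\beta$ is small, Lemma 4 applies with $\alpha=\alpha(d)$.

Let the colour classes of $G$ have sizes $n_1,\dots,n_\chi$. For $i=1,\dots,\chi$ in turn, build $U_i$ by taking unused parts of $W$ until $|U_i|\ge n_i+2\gamma n$. Then $|U_i|\le n_i+(1+6\gamma)n$. We never run out of parts, because the number of vertices available for $U_i$ is at least
$$|W|-(n-n_i)-(\chi-1)(1+6\gamma)n\ge n_i+2\gamma n.$$

Set $T_v=U_i$ for each $v$ in the $i$th class, and apply Lemma 3 in blue with $\delta(d)$ in place of $d$. Condition (a) holds because $2\alpha(d)=\rho(\delta(d))$. Condition (b) holds because $|U_i|\ge2\gamma n$ and $\beta$ is small. Condition (c) holds because $n_i\le(1-\gamma)(n_i+2\gamma n)$. So there is a blue $G$, a contradiction. ∎

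## 4. Proof of Theorem 2

Write $h=|H|$, $r=\chi(H)-1$ and $\sigma=\sigma(H)$, so that $r\sigma\le h$. Let $N=r(n-1)+\sigma$. We may assume $n\ge h$. The case $r=0$ is then trivial, so let $r\ge1$.

The lower bound is Burr's [4]. Take $r$ red cliques of order $n-1$ and one of order $\sigma-1$, with all edges between them blue. This colouring of $K_{N-1}$ has no red $G$ and no blue $H$.

For the upper bound, let $\gamma=1/(100h\Delta^2)$ and $d=1-1/(2\Delta)$. Define $\rho$ and $\delta$ by (1), and put
$$\theta=\frac{\delta^h}{2},\qquad \alpha=\frac{\theta^2}{2(h+1)},\qquad \varepsilon=(1-d)(\alpha\rho)^2.$$
Since $d^\Delta\ge1/2$ and $\Delta\ge2$, each of these numbers is at least $\Delta^{-O_h(1)}$. So for a suitable $C=C(H)$, the hypothesis $n\ge\Delta^Cb$ gives
$$n\ge\frac{4hb}{\alpha\rho\gamma^2\varepsilon^{2h}},\qquad\text{and hence}\qquad \theta^2\gamma n\ge h(h+1).\tag{2}$$
Suppose that a colouring of $K_N$ has no red $G$ and no blue $H$.

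**Step 1: there are $r$ parts, each of size about $n$.** There is no blue $K_h$. By Lemma 5(i) and (D3), we can remove clusters that are $(\alpha\rho,d)$-dense in red, each of size at least $\varepsilon^h\gamma n$, until fewer than $\gamma n$ vertices remain. As $N\le hn$, there are at most $h/(\varepsilon^h\gamma)$ clusters, so Lemma 4 applies by (2).

While there are two parts of size less than $\gamma n$, merge them. If one such part remains, discard it. We obtain disjoint sets $V_1,\dots,V_p$, of sizes between $\gamma n$ and $(1+4\gamma)n$, that are pairwise $(2\alpha,\delta)$-dense in blue. They cover at least $N-2\gamma n\ge(r-3\gamma)n$ vertices.

Any sets $Y_i\subseteq V_i$ with $|Y_i|\ge\theta|V_i|$ are pairwise $(\theta/(h+1),\delta)$-dense in blue by (D2), and have size at least $h(h+1)/\theta$ by (2). Apply Lemma 3 in blue with $(\Delta,b,\gamma,d)$ replaced by $(h,h,1/2,\delta)$. It shows that $Y_1\cup\dots\cup Y_p$ contains a blue copy of every $p$-colourable graph on at most $h$ vertices. In particular, $p\le r$.

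Any $r-1$ of the sets $V_i$ cover at most $(r-1)(1+4\gamma)n$ vertices. Therefore $p=r$, and
$$|V_i|\ge(1-4r\gamma)n\ge n/2\qquad\text{for all } i.$$
Deleting a colour class of size $\sigma$ from $H$ leaves an $r$-colourable graph. So we also have the following.

> $(*)$ No $\sigma$ distinct vertices have at least $\theta|V_i|$ common blue neighbours in every $V_i$.

**Step 2: each part is almost entirely red.** Let $Z$ be the set of vertices with at least $\delta|V_i|$ blue neighbours in every $V_i$. We claim that $|Z|<\gamma n$.

Suppose not. Choose $x_i\in V_i$ for $i\le r$ and $z_1,\dots,z_\sigma\in Z$, all uniformly and independently. The expected proportion of $Z$ that is blue to all of $x_1,\dots,x_r$ is at least $\delta^r$. By convexity, all pairs $x_iz_j$ are blue with probability at least $\delta^{r\sigma}\ge2\theta$. Two of the $z_j$ coincide with probability at most $\sigma^2/|Z|\le\theta$, by (2). Hence some distinct $z_1,\dots,z_\sigma$ have common blue neighbourhoods $Y_i\subseteq V_i$ with $\prod_i|Y_i|/|V_i|\ge\theta$. This contradicts $(*)$ and proves the claim.

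Let $Q_i$ be the set of vertices of $V_i$ with fewer than $\delta|V_i|$ blue neighbours in $V_i$. A vertex of $V_i\setminus Q_i$ either lies in $Z$ or has fewer than $\delta|V_j|$ blue neighbours in some other $V_j$. By (D1),
$$|V_i\setminus Q_i|\le\gamma n+2\alpha r|V_i|\le2\gamma n,\qquad\text{so}\qquad |Q_i|\ge(1-6r\gamma)n.$$

**Step 3: one part extends to $n$ vertices.** Let $S_i\supseteq Q_i$ be the set of all vertices of $K_N$ with at least $|V_i|/(2\sigma)$ red neighbours in $V_i$. Any $\sigma$ vertices outside $S_1\cup\dots\cup S_r$ would have at least $|V_i|/2$ common blue neighbours in every $V_i$, contrary to $(*)$. So the sets $S_i$ cover at least $N-(\sigma-1)=r(n-1)+1$ vertices, and $|S_i|\ge n$ for some $i$.

Fix this $i$ and let $m=\lfloor6r\gamma n\rfloor$. Choose $Q\subseteq Q_i$ of size $n-m$ and $L\subseteq S_i\setminus Q$ of size $m$. Since $|V_i\setminus Q|\le10r\gamma n$ and $\delta|V_i|\le\gamma n$, we have:

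- every vertex of $Q\cup L$ has at least $n/(4\sigma)-10r\gamma n$ red neighbours in $Q$;
- every vertex of $Q$ has at most $\gamma n$ blue neighbours in $Q$, and so at most $7r\gamma n$ in $Q\cup L$.

**Step 4: $Q\cup L$ contains a red $G$.** As $m(\Delta^2+1)\le n$, we can greedily choose a set $I$ of $m$ vertices of $G$ at pairwise distance at least $3$. Among the bijections $\varphi\colon V(G)\to Q\cup L$ with $\varphi(I)=L$, take one that maps the fewest edges of $G$ to blue edges. Some edge $uv$ is mapped to a blue edge, since there is no red $G$. As $I$ is independent, we may assume $u\notin I$.

At most one neighbour of $u$ lies in $I$. So there are at least $n/(4\sigma)-10r\gamma n-\Delta\gamma n$ vertices $w\notin I$ such that $\varphi(w)$ is red to the images of all neighbours of $u$. At most $\Delta$ of them are adjacent to $u$. At most $7r\Delta\gamma n$ of them have a neighbour whose image is blue to $\varphi(u)$. Since
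$$10r\gamma n+\Delta\gamma n+\Delta+7r\Delta\gamma n\le14r\Delta\gamma n<\frac{n}{4\sigma},$$
some such $w$ has neither property. Also $w\ne u$, because $\varphi(u)\varphi(v)$ is blue.

Exchange the images of $u$ and $w$. Every edge at $u$ or $w$ is now mapped to a red edge, all other edges keep their images, and $I$ is still mapped to $L$. This contradicts the choice of $\varphi$. ∎
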